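\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rel}{\mathcal R}
\newcommand{\supp}{\operatorname{supp}}

\title[Tiles are spectral in nine dimensions]{Tiles are spectral in nine dimensions over the field with two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over the field with two elements, Fuglede's conjecture is true in dimensions up to eight and false from dimension ten on. We prove one of its two implications in the remaining dimension: every tile of $\Z_2^9$ is spectral. Ferguson and Iosevich showed that in dimension eight every tile has a linear subspace as a tiling complement. We extend this to dimension nine with one exception, in which the tile has 64 points and all its complements are affine copies of one particular eight-point set. The exception occurs, which answers a question of theirs in the negative. The construction behind it also gives two examples in dimension eleven. One is a tile with no spectrum, previously known only from dimension thirteen on. The other is a spectral set of density one eighth which does not tile. Whether every spectral subset of $\Z_2^9$ tiles remains open.
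\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

In this paper, we show that every translational tile of the nine-dimensional vector space over the field with two elements is spectral. We also show that nine is the first dimension in which a tile can fail to tile by a subspace, and that tiles with no spectrum exist in dimension eleven.

Fuglede \cite{Fuglede} conjectured that a set of finite positive measure in $\mathbb R^d$ tiles by translation exactly when its $L^2$ space has an orthogonal basis of exponentials. Tao \cite{Tao} refuted one implication, and Kolountzakis and Matolcsi \cite{KM} the other. Both worked first in finite groups, as does Zhang's recent preprint giving counterexamples in the plane \cite{Zhang}.

Our group is $\Z_2^d$. A nonempty set $E$ is a \emph{tile}, with \emph{complement} $T$, if each vector is uniquely of the form $e+t$ with $e\in E$ and $t\in T$. This is written $E\oplus T=\Z_2^d$. A complement which is a linear subspace is a \emph{subspace complement}. The set $E$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, if the functions $x\mapsto(-1)^{\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(E)$. Its \emph{density} is $|E|/2^d$.

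Ferguson and Sothanaphan \cite{FS} proved that tiles and spectral sets coincide for $d\le6$, and found a spectral set in $\Z_2^{10}$ which does not tile. Kadowaki \cite{Kadowaki} settled $d=7$ and proved that tiles of density at least $1/8$ are spectral in every dimension. Ferguson and Iosevich \cite[Theorem 1.1]{FI} then showed that for $d=7,8$, being spectral, being a tile, and having a subspace complement are equivalent. To our knowledge, neither implication of the conjecture was known for $d=9$. The lowest-dimensional tile without a spectrum known to us is that of Fan and Kadir in $\Z_2^{13}$, reported in \cite[Section 1]{Kadowaki}.

We call a set a \emph{circuit} if it is the image under an injective affine map of
\begin{equation}\label{eq:C}
 C=\{0,e_1,\ldots,e_6,e_1+\cdots+e_6\}\subseteq\Z_2^6.
\end{equation}
This set appears in \cite[Proposition 7.1]{FI} as an obstacle to a method of proof. Our main theorem shows that, for tiles in dimension nine, it is the only obstacle to having a subspace complement.

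\begin{theorem}\label{thm:main}
Let $d\le9$ and let $E$ be a tile of $\Z_2^d$. Then $E$ is spectral. Moreover, $E$ has a subspace complement unless $d=9$, $|E|=64$, and every complement of $E$ is a circuit.
\end{theorem}

The second theorem limits how far such results can go.

\begin{theorem}\label{thm:examples}
There exist
\begin{enumerate}
\item a spectral tile of $\Z_2^9$ with $64$ points and no subspace complement;
\item a tile of $\Z_2^{11}$ with $128$ points which is not spectral;
\item a spectral subset of $\Z_2^{11}$ with $256$ points which is not a tile.
\end{enumerate}
\end{theorem}

Enlarging the ambient space changes none of these properties. So the implication from tiling to spectrality holds for $d\le9$ and fails for $d\ge11$, and only $d=10$ is undecided. Part (1) shows that the three-way equivalence of Ferguson and Iosevich fails for all $d\ge9$. It gives a negative answer to the second part of their Question 8.1 and to the equivalent Question 8.2. Part (3) shows that their theorem that spectral sets of density $1/4$ tile \cite[Theorem 2.4]{FI} has no analogue at density $1/8$. We do not prove that spectral subsets of $\Z_2^9$ tile, so the full conjecture in that dimension remains open.

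The main step in Theorem~\ref{thm:main} concerns a complement with sixteen points. If six of its points have sum zero, their differences already form a subspace complement. Otherwise, after an elementary reduction, the affine relations among the sixteen points form a doubly even code, and very few configurations survive.

Two published results are used without proof. One is the classification of doubly even self-dual codes of length 16 (Theorem~\ref{thm:codes}). The other is the computer-assisted theorem of \"Osterg\aa rd and Vardy on full-rank tilings (Theorem~\ref{thm:OV}), which is needed only for $d=9$. No new computation is involved. For $d\le8$ the conclusion of Theorem~\ref{thm:main} is that of \cite{FI}, but our proof avoids the classification of perfect codes of length 15. This answers the part of \cite[Question 8.3]{FI} about sixteen-point tiles.

Theorem~\ref{thm:examples} rests on the switching of components, a device from the theory of perfect codes \cite{EV}. It is combined with the stacking of different complements of one set, as in \cite{KM,FMM}. Our first example is close in spirit to the nonsystematic codes of Phelps and LeVan \cite{PL}. Heden \cite{Heden} found a perfect code whose kernel lies in no Hamming code, which amounts to a binary tile with no subspace complement. We therefore make no claim to the existence of such tiles, only to the determination of the first dimension in which they occur. The parity arguments in the other two examples were suggested by Mermin's proofs of the Kochen--Specker theorem \cite{Mermin}.

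Section~\ref{sec:reductions} collects the reductions. Sections~\ref{sec:eight} and~\ref{sec:sixteen} treat tilings with a factor of at most eight points and of sixteen points. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nine} and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}. The last section states what is left open.

\section{Fourier transforms, layers, and periods}\label{sec:reductions}

Let $G$ be a finite vector space over $\Z_2$. For a nonempty $A\subseteq G$ and $u$ in the dual space, put
\[
 W_A(u)=\sum_{a\in A}(-1)^{u\cdot a}.
\]
Let $V(A)$ be the span of $A+A$, and call its dimension the \emph{rank} of $A$. A \emph{flat} is a coset of a subspace. A \emph{period} of $A$ is a vector $p\ne0$ with $A+p=A$.

The following facts are standard. When $|E||T|=|G|$, the relation $E\oplus T=G$ is equivalent to each of the conditions
\begin{equation}\label{eq:tiling}
 (E+E)\cap(T+T)=\{0\},\qquad\qquad W_E(u)W_T(u)=0\ \text{ for all }u\ne0.
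\end{equation}
In particular, $E$ and $T$ may be translated independently. A set $\Lambda$ with $|\Lambda|=|E|$ is a spectrum of $E$ exactly when $W_E$ vanishes on $(\Lambda+\Lambda)\setminus\{0\}$. In that case $W_\Lambda$ vanishes on $(E+E)\setminus\{0\}$, since the transpose of a Hadamard matrix is Hadamard. For a subspace $K$ we have $\supp W_K=K^\perp$. Hence a set with subspace complement $K$ has the spectrum $K^\perp$.

Suppose that $E\oplus T=G$ and that $T$ lies in a subspace $V$. Choose one vector $g$ from each coset of $V$. The sets $(E+g)\cap V$ are the \emph{layers} of $E$ along $V$. Each is a complement of $T$ in $V$, and the union of their sumsets is $(E+E)\cap V$. A common complement of the layers in $V$ is a complement of $E$ in $G$.

\begin{lemma}\label{lem:criteria}
Let $E\oplus T=G$ and $|T|=2^k$. Each of the following implies that $E$ has a subspace complement.
\begin{enumerate}
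\item $T+T$ contains a subspace of dimension $k$. This holds whenever $T$ contains a flat of dimension $k-1$.
\item $T$ lies in a subspace $V$, and the support of $W_T$ in the dual of $V$ contains a subspace of codimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the subspace is a complement by \eqref{eq:tiling}. If $T$ contains a flat $t+P$ of dimension $k-1$, take $t'\in T$ outside it. Then $P\cup(t+t'+P)$ is a $k$-dimensional subspace in $T+T$.

In (2), write the subspace as $K^\perp$, where $K\subseteq V$ has dimension $k$. The transform of each layer vanishes on $K^\perp\setminus\{0\}$, so $K$ is a complement of each layer by \eqref{eq:tiling}.
\end{proof}

Part (2) is the linear case of the criterion of Lagarias and Szab\'o \cite{LS}. In the next lemma, the reductions by rank and by periods are those of \cite{CLVZ}. The last case is the tiling form of the fact that perfect codes are invariant under adding the all-one vector.

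\begin{lemma}\label{lem:reduce}
Assume that every tile of $\Z_2^{d-1}$ has a subspace complement, and let $E\oplus T=G=\Z_2^d$. Then $E$ has a subspace complement in each of these cases:
\begin{enumerate}
\item $E$ has rank less than $d$;
\item $E$ or $T$ has a period;
\item $|T|$ is divisible by four and the sum of the points of $T$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate $E$ into a hyperplane $H$. Then $E\oplus(T\cap H)=H$. Take a subspace complement in $H$ and extend it by a vector outside $H$.

(2) Let $p$ be the period and $q:G\to G/\langle p\rangle$ the quotient map. It is two-to-one on the periodic factor and, by \eqref{eq:tiling}, injective on the other. The two images have sumset $q(G)$, so by counting they tile it. Let $K$ be a subspace complement of $q(E)$. If $p$ is a period of $T$, take $q^{-1}(K)$. If $p$ is a period of $E$, take a subspace which $q$ maps isomorphically onto $K$. In both cases the subspace has $|T|$ elements and meets $E+E$ only in zero.

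(3) Let $p$ be the sum. If $u\cdot p=1$, then $u\cdot t=1$ for an odd number of $t\in T$. So $W_T(u)\equiv2\pmod4$, and $W_E(u)=0$. It follows that $W_{E+p}=W_E$, so $p$ is a period of $E$ and (2) applies.
\end{proof}

\section{Tilings with a factor of at most eight points}\label{sec:eight}

The first lemma belongs to the theory of small tiles in \cite{CLVZ}. We include its short proof.

\begin{lemma}\label{lem:hamming}
If $0\in A$, $|A|\le8$, and $A\oplus B=V(A)$, then $B$ is a flat.
\end{lemma}

\begin{proof}
Translate $B$ to contain zero. Let $n=|A|-1\in\{0,1,3,7\}$, and let $h:\Z_2^n\to V(A)$ be the linear surjection sending the coordinate vectors to the nonzero points of $A$. Then $h^{-1}(B)$ is a complement of $\{0,e_1,\ldots,e_n\}$, that is, a perfect code, and it contains zero. It is enough to show that this code is linear. For $n\le3$ it has at most two words.

For $n=7$ it has sixteen words, at mutual distance at least three. Regard them as subsets of a seven-point set. Each pair lies in exactly one word of weight three, so these words are the lines of a Fano plane. The other 28 triples must lie in words of weight four. Such a word contains no line, so it is the complement of a line, and all seven complements are needed. Every five-point set contains a line and every six-point set contains the complement of a line, so the last word has weight seven. These sixteen words form the linear Hamming code.
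\end{proof}

Cohen, Litsyn, Vardy, and Z\'emor \cite{CLVZ} showed that a tile with at most eight points has a subspace complement. We need this for two tiles at once.

\begin{lemma}\label{lem:glue}
If $A_0\oplus T=A_1\oplus T=G$ and $|A_0|=|A_1|=2^k\le8$, then $A_0$ and $A_1$ have a common subspace complement.
\end{lemma}

\begin{proof}
Translate all three sets to contain zero, and put $V_i=V(A_i)$. The set $T\cap V_i$ is a complement of $A_i$ in $V_i$, so it is a subspace by Lemma~\ref{lem:hamming}. Choose a linear map $q_i:V_i\to\Z_2^k$ with this kernel. It is bijective on $A_i$.

The restrictions of $q_0$ and $q_1$ to $V_0\cap V_1$ have the same kernel $T\cap V_0\cap V_1$. After composing $q_1$ with an automorphism of $\Z_2^k$, we may therefore assume that the restrictions agree. The two maps then have a common linear extension to $G$. Its kernel is a complement of both sets.
\end{proof}

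For $J\subseteq T$, let $\sigma(J)$ be the sum of the points of $J$. The subsets of $T$ of even size form a vector space under symmetric difference, and $\sigma$ maps this space linearly onto $V(T)$. Its kernel $\Rel(T)$ is the \emph{relation code} of $T$. The \emph{weight} of a word is its cardinality. There is no word of weight two, and
\begin{equation}\label{eq:dimR}
 \dim\Rel(T)=|T|-1-\dim V(T).
\end{equation}
An eight-point set $T$ is a circuit exactly when $\Rel(T)=\{\varnothing,T\}$.

\begin{lemma}\label{lem:smallcomplement}
Let $E\oplus T=\Z_2^d$ with $d\le9$ and $|T|\le8$. If $E$ has no subspace complement, then $d=9$ and $T$ is a circuit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:criteria}(1), $T$ has eight points and no four of them have sum zero. For a four-point set $J\subseteq T$, the subspace $V(J)$ thus has dimension three and equals $(J+J)\cup\{\sigma(J)\}$. It is not a complement of $E$, so
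\begin{equation}\label{eq:foursums}
 \sigma(J)\in(E+E)\setminus\{0\}\qquad\text{for all }J\subseteq T\text{ with }|J|=4.
\end{equation}
A relation of weight six would put some $\sigma(J)$ in $T+T$, contrary to \eqref{eq:tiling}. Hence $\Rel(T)\subseteq\{\varnothing,T\}$.

Translate $T$ to contain zero. By Lemma~\ref{lem:hamming}, the layers of $E$ along $V(T)$ are flats. If $\Rel(T)=\{\varnothing\}$, then $T$ has rank seven and \eqref{eq:foursums} lists 70 different vectors. But there are at most four layers, each with 15 nonzero differences, a contradiction. So $T$ is a circuit, of rank six. Now \eqref{eq:foursums} lists 35 different vectors, and there are $2^{d-6}$ layers with seven nonzero differences each. This forces $d=9$.
\end{proof}

\section{Complements with sixteen points}\label{sec:sixteen}

\subsection{The relation code}

A binary linear code is \emph{doubly even} if all its weights are divisible by four. The first assertion below is due to MacWilliams, Sloane, and Thompson \cite{MST}, and the second to Pless \cite{Pless}.

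\begin{theorem}\label{thm:codes}
Every doubly even code on a set of sixteen coordinates lies in a doubly even code $\mathcal S$ of dimension eight. Every such $\mathcal S$ has one of the following two forms.
\begin{enumerate}
\item Type $e_8\oplus e_8$. The coordinates split into two halves, each labeled bijectively by $\Z_2^3$. A set belongs to $\mathcal S$ when it meets each half in a set of even size whose labels have sum zero.
\item Type $d_{16}^+$. The coordinates split into eight pairs. The code is generated by the unions of two pairs and by one transversal of the pairs.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:structure}
Let $T$ be a sixteen-point set of rank at most eight, contained in $V=V(T)$. Suppose that $\sigma(T)=0$, that $T$ has no period, and that $T+T$ contains no four-dimensional subspace. Then $\dim V=8$, and one of the following holds.
\begin{enumerate}
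\item The support of $W_T$ in the dual of $V$ contains a four-dimensional subspace.
\item There are a decomposition $V=U\oplus\langle p_0,p_1\rangle$ with $\dim U=6$, and a circuit $C_0\cup C_1\subseteq U$ with $(|C_0|,|C_1|)=(6,2)$ or $(4,4)$, such that a translate of $T$ equals
\begin{equation}\label{eq:normalform}
 (C_0+\langle p_0\rangle)\cup(C_1+\langle p_1\rangle).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $J\in\Rel(T)$ has weight six. A relation of weight four inside $J$ would leave one of weight two, so $\Rel(J)=\{\varnothing,J\}$ and $\dim V(J)=4$. Every even subset of $J$, or its complement in $J$, has at most two points. Hence $V(J)=J+J\subseteq T+T$, contrary to the hypothesis.

Thus $\Rel(T)$ has no word of weight two or six. It contains $T$, so it has none of weight fourteen or ten either, and it is doubly even. Take $\mathcal S\supseteq\Rel(T)$ as in Theorem~\ref{thm:codes}, and put $N=\sigma(\mathcal S)$. Then $\dim(V/N)=15-8=7$, so $\dim N\le1$.

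We claim that $\dim V=8$, and that either (1) holds or
\begin{quote}
$(*)$ $T$ splits into eight pairs whose differences take exactly two values $p_0,p_1$, and some transversal of the pairs has sum zero.
\end{quote}

Let $\mathcal S$ be of type $d_{16}^+$. The differences of the eight pairs are congruent modulo $N$. They are not all equal, because $T$ has no period. So they take two values $p_0,p_1$, and $N=\langle p_0+p_1\rangle$, which gives $\dim V=8$. The transversal in $\mathcal S$ has its sum in $N$. If this sum is $p_0+p_1$, change the chosen point in one pair of each kind. This proves $(*)$.

Let $\mathcal S$ be of type $e_8\oplus e_8$. Any four points of one half whose labels have sum zero have their sum in $N$. So modulo $N$ the points of each half are an affine function of their labels. Since $T$ contains no three-dimensional flat, $N\ne\{0\}$ and $\dim V=8$. The three directions of the first half, the three of the second, and one vector joining the halves span $V/N$, and hence form a basis of it. In suitable affine coordinates, therefore,
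\[
 T=\{(\xi,0,f(\xi),0):\xi\in\Z_2^3\}\cup\{(0,\eta,g(\eta),1):\eta\in\Z_2^3\}
\]
for some $f,g:\Z_2^3\to\Z_2$, neither of them affine. The coordinate changes
\[
 (\xi,\eta,s,t)\longmapsto(\xi,\eta,s+\alpha\cdot\xi+\beta\cdot\eta+\gamma+\delta t,\,t)
\]
add arbitrary affine functions to $f$ and to $g$. Since $\sigma(T)=0$, the supports of $f$ and $g$ have sizes of the same parity.

If the sizes are odd, both functions have degree three. The indicators of the eight points of $\Z_2^3$ have degree three and have all eight possible quadratic parts. So we may assume that $f$ and $g$ are indicators of single points. Then, for every $\alpha\in\Z_2^3$,
\[
 W_T(\alpha,0,0,0)\ge0+8,\qquad W_T(\alpha,0,1,0)\ge-2+6,
\]
and (1) holds.

If the sizes are even, both functions have degree two. After linear changes of $\xi$ and $\eta$ and the addition of affine functions, $f=\xi_1\xi_2$ and $g=\eta_1\eta_2$. Pair the points of the first half in the direction of $\xi_3$, and those of the second in the direction of $\eta_3$. The points with $\xi_3=\eta_3=0$ form a transversal with sum zero. This proves the claim.

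Finally assume $(*)$, and translate $T$ so that the transversal contains zero. Its span $U$ has dimension at most six, and $U+\langle p_0,p_1\rangle=V$. So this sum is direct, $\dim U=6$, and the transversal is a circuit by \eqref{eq:dimR}. Let $C_i$ consist of its points in the pairs with difference $p_i$. From $0=\sigma(T)=|C_0|p_0+|C_1|p_1$ we see that both sizes are even. After exchanging the indices if necessary, (2) holds.
\end{proof}

\subsection{Two layers}

For the sets \eqref{eq:normalform} we use the fact that a tile in dimension nine has only two layers along $V$. Some restriction on the number of layers is necessary: the tile of Section~\ref{subsec:nonspectral} consists of eight complements of such a set.

\begin{lemma}\label{lem:twolayers}
Let $T$ be the set \eqref{eq:normalform}. Any two complements of $T$ in $V$ have a common subspace complement in $V$.
\end{lemma}

\begin{proof}
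Let $A\oplus T=V$, and write the points of $A$ as $u+ip_0+jp_1$ with $u\in U$. Let $A_{*j}$ be the multiset of the components $u$ of the points with a given $j$. Define $A_{i*}$ in the same way for a given $i$. Counting how often a point of $U+ip_0+jp_1$ is covered gives
\begin{equation}\label{eq:partition}
 1_{A_{*j}}*1_{C_0}+1_{A_{i*}}*1_{C_1}=1_U\qquad(i,j\in\Z_2),
\end{equation}
where the products are convolutions on $U$. In particular, the multisets are sets, the translates of $C_0$ by $A_{*j}$ are disjoint, and
\begin{equation}\label{eq:sameunion}
 A_{*0}+C_0=A_{*1}+C_0,\qquad |A_{*0}|=|A_{*1}|=8.
\end{equation}
The same holds for $A_{i*}$ and $C_1$.

Call a three-dimensional subspace $K\subseteq U$ \emph{admissible} for $A$ if it meets $A_{*j}+A_{*j}$ only in zero for both $j$. Then $K+\langle p_0\rangle$ is a complement of $A$. Indeed, two points of $A$ whose sum lies in this subspace have the same $j$ and then the same $u$, so they coincide because $A_{*j}$ is a set. It suffices to find one subspace admissible for two given complements.

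\smallskip
\emph{The case $|C_0|=6$.} Use $\sigma$ to identify the five-dimensional space $U_0=V(C_0)$ with the even subsets of $C_0$. Two distinct points of $A_{*j}$ in one coset of $U_0$ differ by a set of weight at least four. If the coset contains $n$ points of $A_{*j}$, summing their mutual distances coordinate by coordinate gives
\[
 4\binom n2\le6\cdot\frac{n^2}4.
\]
So $n\le4$, and if $n=4$ all the distances equal four. There are two cosets and eight points, so $n=4$ in both.

The three differences from one of the four points to the others are therefore the complements of three disjoint pairs. Call this partition of $C_0$ into pairs $M$. The four points form a flat, and these are its only nonzero differences. After translating one of the points to zero, the four translates of $C_0$ cover all odd subsets of $C_0$ except the eight transversals of $M$. The transversals form a coset of the span of $M$, whose words of weight two are the pairs of $M$. Thus $A_{*j}+C_0$ determines the partition belonging to each coset, and by \eqref{eq:sameunion} it is the same for both $j$.

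Consequently $A_{*0}+A_{*0}$ and $A_{*1}+A_{*1}$ together contain at most six nonzero elements of $U_0$, all of weight four. Two complements account for at most twelve of the fifteen four-point subsets of $C_0$. If $J$ is one of the others, $V(J)$ is admissible for both.

\smallskip
\emph{The case $|C_0|=4$.} Put $U_i=V(C_i)$ and $y=\sigma(C_0)=\sigma(C_1)$. Since $C_0\cup C_1$ is a circuit, $U_i$ is the disjoint union of $C_i+C_i$ and $\{y\}$, and $U_0\cap U_1=\langle y\rangle$. So $H=U_0+U_1$ is a hyperplane of $U$.

View each coset of $H$ as a $4\times4$ array. Its rows are the cosets of $U_0$, its columns are the cosets of $U_1$, and its cells are the cosets of $\langle y\rangle$. A translate of $C_0$ has one point in each cell of a row, and a translate of $C_1$ has one point in each cell of a column. Suppose that the partition \eqref{eq:partition} has $a_k$ translates of $C_0$ in row $k$ and $b_l$ translates of $C_1$ in column $l$. Then $a_k+b_l=2$ for all $k,l$. Hence, within one array, $a_k$ depends neither on $k$ nor on $j$. Its values in the two arrays add up to two, because $|A_{*j}|=8$.

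If these values are $0$ and $2$, each $A_{*j}$ lies in a coset of $H$. We then say that $A$ is of the \emph{first kind}.

Otherwise all $a_k$ and $b_l$ equal one, and $A$ is of the \emph{second kind}. Each $A_{*j}$ then has one point in every coset of $U_0$. The set $C_0$ has no period, since its sum is nonzero, so \eqref{eq:sameunion} gives $A_{*0}=A_{*1}$. Likewise $A_{0*}=A_{1*}$. All four sets are equal, because $1_{A_{*0}}+1_{A_{*1}}=1_{A_{0*}}+1_{A_{1*}}$. By \eqref{eq:partition}, their common value is a complement of the circuit in $U$. By Lemma~\ref{lem:hamming} it is a coset of a subspace $D$, and $D\oplus U_0=U$.

If both given complements are of the second kind, $U_0$ is admissible for both. Otherwise, choose a two-dimensional subspace $P\subseteq U_0$ with $y\notin P$, so that $P\subseteq C_0+C_0$. For every $t\in U\setminus H$, the subspace $P+\langle t\rangle$ meets $H$ in $P$ and is admissible for all complements of the first kind. It is admissible for a complement of the second kind provided that $t\notin D+P$. Two hyperplanes do not cover $U$, so a suitable $t$ exists.
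\end{proof}

\begin{proposition}\label{prop:sixteen}
Let $d\le9$, and assume that every tile of $\Z_2^{d-1}$ has a subspace complement. If $E\oplus T=\Z_2^d$, where $T$ has sixteen points and rank at most eight, then $E$ has a subspace complement.
\end{proposition}

\begin{proof}
Translate $T$ to contain zero. By Lemmas~\ref{lem:criteria}(1) and~\ref{lem:reduce}, we may assume that $T$ satisfies the hypotheses of Lemma~\ref{lem:structure}. In the first alternative of that lemma, apply Lemma~\ref{lem:criteria}(2). In the second, $E$ has at most two layers along the eight-dimensional space $V(T)$, and Lemma~\ref{lem:twolayers} applies to them.
\end{proof}

\section{The nine-dimensional case}\label{sec:nine}

\begin{theorem}[\"Osterg\aa rd and Vardy \cite{OV}]\label{thm:OV}
If $E\oplus T=\Z_2^9$, then $E$ or $T$ has rank at most eight.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
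We prove the assertion about complements by induction on $d$, the case $d=0$ being trivial. Since $d-1\le8$, the induction hypothesis gives a subspace complement for every tile of $\Z_2^{d-1}$. Suppose that $E$ has no subspace complement, and let $T$ be any complement of $E$.

Lemma~\ref{lem:glue}, with $A_0=A_1=E$, shows that $|E|\ge16$. Next, $T$ has rank at most eight. This is clear for $d\le8$. For $d=9$ it follows from Theorem~\ref{thm:OV}, since $E$ has rank nine by Lemma~\ref{lem:reduce}(1). Proposition~\ref{prop:sixteen} now excludes $|T|=16$.

If $|T|>16$, then $d=9$, $|T|=32$, and $|E|=16$. Translate $T$ into a hyperplane. The two layers of $E$ along it have eight points each and have the common complement $T$. Lemma~\ref{lem:glue} gives them a common subspace complement, a contradiction. Therefore $|T|\le8$. By Lemma~\ref{lem:smallcomplement}, $d=9$ and $T$ is a circuit, so $|E|=64$.

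A tile with a subspace complement is spectral. In the exceptional case, spectrality is an instance of Kadowaki's theorem on dense tiles \cite[Corollary 3.4]{Kadowaki}, and the calculation in \cite[Section 7]{FI} gives a spectrum explicitly. Choose coordinates in which $T=C\times\{0\}\subseteq\Z_2^6\times\Z_2^3$, with $C$ as in \eqref{eq:C}. If $u\in\Z_2^6$ has weight $w$, then $W_T(u,v)=7-2w+(-1)^w$, which vanishes only for $w=3,4$. No element of $C+C$ has either weight. By \eqref{eq:tiling}, the 64-point set $C\times\Z_2^3$ is a spectrum of $E$.
\end{proof}

\section{Why the results do not extend further}\label{sec:examples}

All three examples are obtained by displacing pieces of a subspace. Let $X$ and $Y$ be coordinate spaces over $\Z_2$, and let $\Omega\subseteq X\setminus\{0\}$. For each $v\in\Omega$ choose a nonempty set $R_v\subseteq Y$ and a vector $t_v\in Y$. Put
\[
 I_v=\{s\in Y:R_v+s=R_v\},\qquad R=\bigcup_{v\in\Omega}R_v.
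\]
We require that
\begin{itemize}
\item[(a)] the sets $R_v$ are disjoint and $|R|<|Y|/2$;
\item[(b)] the only translate of $R_v$ contained in $R$ is $R_v$ itself.
\end{itemize}
Define a set with $|Y|$ points in $X\times Y$ by
\begin{equation}\label{eq:switch}
 E=\bigl(\{0\}\times(Y\setminus R)\bigr)\cup\bigcup_{v\in\Omega}\{v\}\times(R_v+t_v).
\end{equation}
The next lemma turns both tiling and spectrality of $E$ into linear equations.

\begin{lemma}\label{lem:switch}
The complements of $E$ are exactly the sets $\{(x,F(x)):x\in X\}$, where $F:X\to Y$ satisfies
\begin{equation}\label{eq:F}
 F(x+v)+F(x)\in t_v+I_v\qquad(v\in\Omega,\ x\in X).
\end{equation}
The spectra of $E$ are exactly the sets $\{(\phi(b),b):b\in Y\}$, where $\phi:Y\to X$ satisfies
\begin{equation}\label{eq:phi}
 v\cdot\bigl(\phi(b+s)+\phi(b)\bigr)=s\cdot t_v\qquad(v\in\Omega,\ s\in I_v^\perp,\ b\in Y).
\end{equation}
\end{lemma}

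\begin{proof}
By (a), $Y\setminus R$ meets each of its translates, so $\{0\}\times Y\subseteq E+E$. If $s\notin I_v$, then (b) gives $r\in R_v$ with $r+s\notin R$. Adding the points $(v,r+t_v)$ and $(0,r+s)$ of $E$ shows that
\begin{equation}\label{eq:differences}
 (v,t_v+s)\in E+E\qquad(s\notin I_v).
\end{equation}
A complement thus has $|X|$ points with distinct first coordinates. It is the graph of a function $F$, and \eqref{eq:differences} forces \eqref{eq:F}. Conversely, \eqref{eq:F} gives
\[
 \bigl(\{v\}\times(R_v+t_v)\bigr)+(x,F(x))=\bigl(\{0\}\times R_v\bigr)+(x+v,F(x+v)).
\]
So the translates of $E$ by the graph cover each point as often as those of $\{0\}\times Y$ do, namely once.

Now let $\Lambda$ be a spectrum. Since $W_E(a,0)\ge|Y|-2|R|>0$ for all $a\in X$, the points of $\Lambda$ have distinct second coordinates. Hence $\Lambda=\{(\phi(b),b)\}$ for some $\phi$. The Fourier transform of the function $b\mapsto(-1)^{v\cdot\phi(b)+b\cdot t_v}$ at $s$ is $W_\Lambda(v,t_v+s)$, which vanishes for $s\notin I_v$ by \eqref{eq:differences}. The function is therefore invariant under $I_v^\perp$, and this is \eqref{eq:phi}.

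Conversely, assume \eqref{eq:phi}, let $s\ne0$, and put $a=\phi(b+s)+\phi(b)$. Then
\[
 W_E(a,s)=W_{Y\setminus R}(s)+\sum_{v\in\Omega}(-1)^{a\cdot v+s\cdot t_v}W_{R_v}(s).
\]
If $W_{R_v}(s)\ne0$, then $s\in I_v^\perp$ and the corresponding sign is $+1$. So $W_E(a,s)=W_Y(s)=0$.
\end{proof}

In each example $Y=Y_0\times Z$, each $t_v$ lies in $Y_0$, and each $R_v$ lies in one \emph{level} $Y_0\times\{z\}$. Then $I_v\subseteq Y_0$, and the solvability of \eqref{eq:F} or \eqref{eq:phi} is unchanged when $Y$ is replaced by $Y_0$. Indeed, $F$ may be projected to $Y_0$, and $\phi$ may be restricted to $Y_0$ or extended from it independently of $z$. We make this replacement below.

\subsection{A spectral tile with no subspace complement}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Take $X=Y_0=Z=\Z_2^3$ and $\Omega=X\setminus\{0\}$. Put $R_v=v^\perp\times\{v\}$, and choose $t_v$ with $v\cdot t_v=1$. Then $|R|=28<32$. The sets $R_v$ are planes with different directions in different levels, so (b) holds. The resulting set is
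\[
 E=\{(x,y,z)\in(\Z_2^3)^3:\ x\in\{0,z\},\text{ and either }z=0\text{ or }y\cdot z=1\}.
\]
Condition \eqref{eq:F} reads $v\cdot(F(x+v)+F(x))=1$ for $v\ne0$. Consider
\[
 F(x)=(x_2x_3+x_1+x_2,\ x_3x_1+x_2+x_3,\ x_1x_2+x_3+x_1).
\]
Here $F(x+v)+F(x)$ is the sum of $F(v)$ and the cross product $x\times v$, which is orthogonal to $v$. Also $v\cdot F(v)=1+(1+v_1)(1+v_2)(1+v_3)$. So $E$ tiles, and it is spectral by Theorem~\ref{thm:main}.

A subspace complement would give a linear solution $F$. Then $v\cdot F(v)$ would be a polynomial of degree at most two which equals one at exactly seven points of $\Z_2^3$. But such a polynomial equals one at an even number of points.
\end{proof}

\subsection{A tile with no spectrum}\label{subsec:nonspectral}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Take
\[
 X=\Z_2\times\Z_2^2\times\Z_2,\qquad Y_0=\Z_2^2\times\Z_2\times\Z_2,\qquad Z=\Z_2^3.
\]
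For $u=(u_1,u_2)$ write $u^*=(u_2,u_1)$, so that $u\cdot u^*=0$. Define $F:X\to Y_0$ by
\[
 F(\alpha,u,\beta)=(\alpha u,\ \alpha\beta,\ u_1u_2).
\]
Let $\Omega$ consist of the eight vectors with $\beta=1$, and put $t_v=F(v)$. Place the following eight subsets of $Y_0$ in eight different levels; here $p$ ranges over $\Z_2^2$ and $r$ over $\Z_2$.
\[
\begin{array}{l|l|l}
v&R_v&I_v\\ \hline
(0,0,1)&\{(p,r,p_1p_2)\}&\langle(0,1,0)\rangle\\
(0,u,1),\ u\ne0&\langle(u,1,0),(0,0,1)\rangle&R_v\\
(1,u,1)&\{(p,r,u^*\cdot p)\}&R_v
\end{array}
\]
Then $|R|=8+12+32=52<64$. No two of these sets are translates of each other, since the $I_v$ are different. The four-point sets contain two points differing by $(0,0,1)$, and the eight-point sets do not. Hence (b) holds.

For $v=(\alpha,u,1)$ and $x=(\alpha',u',\beta')$ we have
\[
 F(x+v)+F(x)+F(v)=(\alpha u'+\alpha'u,\ \alpha\beta'+\alpha',\ u^*\cdot u'),
\]
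which lies in $I_v$ in each row of the table. So $E$ is a tile of $\Z_2^{11}$ with 128 points.

Suppose that $\phi:Y_0\to X$ satisfies \eqref{eq:phi}. Put
\[
 f_u=(0,u,1)\cdot\phi,\qquad h=(1,0,0)\cdot\phi,
\]
and note that $\sum_uf_u=0$. For $v=(0,u,1)$, the vectors $(p,u\cdot p,0)$ are orthogonal to $I_v$ and to $t_v=(0,0,u_1u_2)$. So $f_u$ is invariant under them, and
\[
 f_u(p,r,w)=c_u(w)(r+u\cdot p)+d_u(w)
\]
for some functions $c_u,d_u:\Z_2\to\Z_2$. The identity $\sum_uf_u=0$ gives
\[
 \sum_uc_u(w)=0,\qquad\sum_uc_u(w)\,u=0,\qquad\sum_ud_u(w)=0.
\]
The first two equations say that $c_u(w)$ is independent of $u$. For $v=(0,0,1)$, the vector $(0,0,1)\in Y_0$ is also orthogonal to $I_v$ and $t_v$, so $f_0$ is independent of $w$. Thus all the values $c_u(w)$ are equal.

Finally apply \eqref{eq:phi} with $v=(1,u,1)$, $s=(u^*,0,1)$, and $b=((u_2,0),0,0)$. Here $v\cdot\phi=h+f_u$ and $s\cdot t_v=u_1u_2$. Using $u\cdot u^*=0$, we obtain
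\[
 h((u_2,0),0,0)+h((0,u_1),0,1)+d_u(0)+d_u(1)=u_1u_2.
\]
Sum over the four values of $u$. Each value of $h$ appears twice, so the left sides add up to zero. The right sides add up to one. Hence $E$ has no spectrum.
\end{proof}

\subsection{A spectral set of density one eighth which does not tile}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(3)]
Take $X=\Z_2^2\times\Z_2$, $Y_0=\Z_2^3\times\Z_2^3$, $Z=\Z_2^2$, and $\Omega=X\setminus\{0\}$. Let $a_1,a_2,a_3$ be the nonzero vectors of $\Z_2^2$. Write the points of $Y_0$ as $(g,m)$, and put $\mathbf1=(1,1,1)$. For $i=1,2,3$, use these data:
\[
\begin{array}{c|l|c|c|l}
v&\text{equations of }R_v&\text{level}&t_v&\text{generators of }I_v^\perp\\ \hline
(a_i,0)&m_i=0,\ g_i=0&a_i&0&(0,e_i),\ (e_i,0)\\
(a_i,1)&m_i=1,\ g_i=\mathbf1\cdot m&a_i&(e_i,0)&(0,e_i),\ (e_i,\mathbf1)\\
(0,1)&m=0,\ \mathbf1\cdot g=0&0&0&\{0\}\times\Z_2^3,\ (\mathbf1,0)
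\end{array}
\]
Then $|R|=6\cdot16+4=100<128$.

To check (b), consider the part of $R$ in level $a_i$. It has the equation $g_i=m_i(\mathbf1\cdot m)$, so on it $m$ determines $g_i$. This fails on every translate of a set $R_v$ from another level. A translate of either set from level $a_i$ has constant $m_i$. If it lies in this part of $R$, it equals one of those two sets, and their directions are different. In level zero there is room only for $R_{(0,1)}$ itself. So (b) holds.

For $b=(\gamma,\mu)\in Y_0$ and $\{i,j,k\}=\{1,2,3\}$, define $\phi(b)$ by
\begin{align*}
 (a_i,0)\cdot\phi(b)&=\gamma_j\mu_j+\gamma_k\mu_k,\\
 (0,1)\cdot\phi(b)&=\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1+\gamma_1+\gamma_2+\gamma_3.
\end{align*}
This is consistent, because the three expressions in the first line have sum zero. It suffices to check \eqref{eq:phi} on the listed generators. The first expression does not involve $\gamma_i$ or $\mu_i$. The second does not involve $\mu$ and vanishes exactly for $\gamma\in\{0,\mathbf1\}$. This settles every generator except $(e_i,\mathbf1)$ for $v=(a_i,1)$. Adding that vector to $b$ changes the first expression by $\gamma_j+\gamma_k$ and the second by $\gamma_j+\gamma_k+1$. The total change is $1=(e_i,\mathbf1)\cdot t_v$, as required. So $E$ is a spectral subset of $\Z_2^{11}$ with 256 points.

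Suppose that $F=(g,m):X\to Y_0$ satisfies \eqref{eq:F}, and write $\Delta_vf(x)=f(x+v)+f(x)$. The function $m_i$ is invariant under $(a_i,0)$ and $(a_i,1)$. These vectors span a hyperplane of $X$ containing $(0,1)$, so $m_i$ is affine. Hence $\mathbf1\cdot m$ is affine, and its linear part $\ell$ satisfies $\ell(0,1)=0$. The remaining conditions from the first two rows are
\[
 \Delta_{(a_i,0)}g_i=0,\qquad\Delta_{(a_i,1)}g_i=1+\ell(a_i,1).
\]
They give $\Delta_{(0,1)}g_i=1+\ell(a_i,1)$. Summing over $i$, we find
\[
 \Delta_{(0,1)}(\mathbf1\cdot g)=1+\ell(0,1)=1.
\]
The third row requires this difference to be zero. Hence $E$ does not tile.
\end{proof}

\section{Further questions}\label{sec:questions}

Ferguson and Iosevich report in \cite[Section 8]{FI} that a separate preliminary preprint reduces the implication from spectrality to tiling in dimension nine to sets with 64 points. We have not used that reduction. Granting it, Theorem~\ref{thm:main} makes the whole of Fuglede's conjecture in $\Z_2^9$ equivalent to a positive answer to the following question.

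\begin{question}
Does every spectral subset of $\Z_2^9$ with 64 points have a complement which is a subspace or a circuit?
\end{question}

The Fourier support of an arbitrary spectrum does not always supply such a complement. For the function $\phi$ in the last proof, the graph $\Lambda_0=\{(\phi(b),b):b\in Y_0\}$ is a 64-point subset of $\Z_2^9$. It has the subspace complement $X\times\{0\}$, so it is spectral. Its Fourier support lies in the union of $\{0\}$ and the sets $\{v\}\times(t_v+I_v)$. An eight-point set $B$ with $B+B\subseteq\supp W_{\Lambda_0}$ would therefore be the graph of a solution of \eqref{eq:F}, and there is none.

For the other implication a single dimension is left.

\begin{question}
Is every tile of $\Z_2^{10}$ spectral?
\end{question}

Our proof does not carry over, since Theorem~\ref{thm:OV} has no analogue in dimension ten: there both factors of a tiling can have full rank \cite{OV}.

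\end{document}
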